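\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem{rems}[thm]{Remarks}
\newtheorem*{out}{Outline}

\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\LE}{\mathfrak{L}E}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Id}{\mathbb{I}}

\begin{document}
\title[Complements and unlinked embeddings]
{Complements and the tower for unlinked Poincar\'e embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klein constructed a tower that begins with the immersions of a Poincar\'e
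duality space in a disk and converges to its unlinked embeddings. We give a
simpler proof of his theorem. Forgetting the boundary sphere of the disk maps
the embedding space to a space of complements. The unlinked embeddings form a
homotopy fiber of this map, and the base becomes contractible on passing to
immersions. Thus one fibration identifies both ends of the tower. The
obstructions to climbing the tower are the connecting homomorphisms of the
Goodwillie tower of the identity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Manifold calculus approximates a space of smooth embeddings by a tower whose
lowest stage is the space of immersions. The tower converges in codimension at
least three \cite{Weiss}, \cite{GW}, \cite{GK2}. Klein \cite{K3} found a
counterpart for Poincar\'e spaces in a disk. His tower is easy to write down:
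evaluate the Goodwillie tower of the identity on a Thom space, take iterated
loops, and discard some components. The work lies in recognizing its two ends
and its obstruction groups. In \cite{K3} the two ends are shown, by separate
arguments, to be spaces of normal invariants. This suggests

\begin{ques}
Do normal invariants appear at both ends of the tower for the same reason?
\end{ques}

They do. Each end is the total space of a fibration whose fiber consists of
normal invariants and whose base is contractible.

\subsection{Complements, embeddings and immersions}
Let $P$ be a non-empty orientable Poincar\'e space of dimension $n$, with
$\partial P\to P$ a cofibration. One says that $P$ has \emph{homotopy
codimension} $\ge c$ when this map is $(c-1)$-connected.

\begin{hypo}\label{hypo}
Throughout, the homotopy codimension of $P$ is at least three. In particular
$n\ge 3$, because $H_n(P,\partial P)\neq 0$.
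\end{hypo}

\begin{defn}
A \emph{complement} for $P$ is a based space $C$ with a map $\partial P\to C$
such that $W:=P\cup_{\partial P}C$ is weakly contractible. A \emph{Poincar\'e
embedding} of $P$ in $D^n$ is a complement $C$ together with a based map
$\alpha\colon S^{n-1}\to C$ for which $(C,\partial P\amalg S^{n-1})$ is a
Poincar\'e pair of dimension $n$.
\end{defn}

Complements form a space $M(P)$ and embeddings form a space $E(P,D^n)$; see
\S\ref{sec:emb}. Suspending $C$ and $\alpha$ defines \emph{decompression} maps
\[
M(P)\to M(P\times D^1)\,,\qquad E(P,D^n)\to E(P\times D^1,D^{n+1})\,.
\]
The space of \emph{Poincar\'e immersions} is
\[
I(P,D^n):=\hocolim_i E(P\times D^i,D^{n+i})\,.
\]

\subsection{Unlinked embeddings}
Following \cite{K3}, call $P$ \emph{sectioned} if we are given a cofibrant
space $K$ and a map $K\to\partial P$ whose composite into $P$ is a homotopy
equivalence. Write $\xi$ for these data, and let $P^\xi$ be the mapping cone of
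$K\to\partial P$, based at the cone point. It is a complement, since
$P\cup_{\partial P}P^\xi$ is the mapping cone of $K\to P$. An \emph{unlinked
embedding} is a Poincar\'e embedding together with an extension of
$\partial P\to C$ to a based map $P^\xi\to C$. These form a space $\LE(P,D^n)$.

\subsection{Normal invariants; the fibration}
For any complement $C$, excision and the contractibility of $W$ give
isomorphisms
\begin{equation}\label{eq:hom}
H_*(P,\partial P)\cong H_*(W,C)\cong \tilde H_{*-1}(C)\,,
\end{equation}
natural in $C$. A based map $\alpha\colon S^{n-1}\to C$, stable or unstable, is
a \emph{normal invariant} if $\alpha_*[S^{n-1}]$ corresponds under
\eqref{eq:hom} to a fundamental class of $P$. The normal invariants make up
unions of path components
\[
\Omega^{n-1}_\perp C\subset\Omega^{n-1}C\,,\qquad
\Omega^{n-1}_\perp Q(C)\subset\Omega^{n-1}Q(C)\,,
\]
where $Q=\Omega^\infty\Sigma^\infty$.

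\begin{bigthm}\label{thm:A}
For each complement $C$ there is a homotopy fiber sequence
\[
\Omega^{n-1}_\perp C\to E(P,D^n)\to M(P)\,,
\]
the fiber being taken over $C$. Decompression maps it to the corresponding
sequence for $P\times D^1$ and $\Sigma C$. The map of fibers is suspension, and
the map of bases is null homotopic.
\end{bigthm}

The two ends of the tower can be read off from this.

\begin{bigthm}[Klein]\label{thm:B}
If $P$ is sectioned, there are preferred equivalences
\[
\LE(P,D^n)\simeq\Omega^{n-1}_\perp P^\xi\,,\qquad
I(P,D^n)\simeq\Omega^{n-1}_\perp Q(P^\xi)\,.
\]
They identify the natural map $\LE(P,D^n)\to I(P,D^n)$ with stabilization.
\end{bigthm}

\subsection{The tower}
Let $\cW_j$ be the $j$-th derivative of the identity functor on based spaces, a
spectrum with $\Sigma_j$-action. Decompose the permutation representation as
$\mathbb R^j=V_j+1$, where $1$ is the diagonal line. With $F_*$ denoting the
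function spectrum, put
\[
Y_j:=F_*\bigl(P^{\times j}_+,\ \cW_j\wedge S^{(n-1)V_j}\bigr)_{h\Sigma_j}\,.
\]
Our aim is the following result, which is \cite[thm.~C]{K3}.

\begin{bigthm}[Klein]\label{thm:C}
Let $P$ be sectioned and of homotopy codimension $\ge n-k\ge 3$. There exist a
tower of fibrations
\[
\cdots\to\LE_2(P,D^n)\to\LE_1(P,D^n)
\]
and compatible maps $\phi_j\colon\LE(P,D^n)\to\LE_j(P,D^n)$ with these
properties.
\begin{enumerate}
\item Each $\phi_j$ is $(2-n+(j+1)(n-k-2))$-connected. Consequently
$\LE(P,D^n)\to\lim_j\LE_j(P,D^n)$ is a weak equivalence.
\item The first stage has a preferred homotopy equivalence to $I(P,D^n)$.
\item For $j\ge2$, every point $x\in\LE_{j-1}(P,D^n)$ determines a class
\[
\ell_{j-1}(x)\in\pi_0(\Sigma Y_j)
=\pi_0\Bigl(F_*\bigl(P^{\times j}_+,\ \cW_j\wedge S^{(n-1)V_j+1}\bigr)_{h\Sigma_j}\Bigr)\,.
\]
It vanishes exactly when the homotopy fiber of
$\LE_j(P,D^n)\to\LE_{j-1}(P,D^n)$ over $x$ is non-empty.
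\item When $\ell_{j-1}(x)=0$, that homotopy fiber is equivalent to
$\Omega^\infty Y_j$.
\end{enumerate}
\end{bigthm}

\subsection{Relation to earlier work}
The tower below is Klein's, and so is the idea of rewriting its layers by
duality. The proof is simpler in three respects.

(1). In \cite{K3} the top of the tower is identified using results on
factorization categories from \cite{GK1} and a gluing lemma from \cite{K1}. The
bottom is identified by interleaving Browder's construction of embeddings with
Pontryagin--Thom collapse maps. Here both come from one fibration, and there
are no constructions in opposite directions to compare.

(2). The obstructions are obtained in \cite{K3} from lemmas on sections of
principal fibrations, a delooping of the Goodwillie tower, and an
identification of the coefficients of that delooping. These steps can be
dropped. The tower has already been looped, so the Barratt--Puppe sequence
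supplies the obstruction.

(3). The Spivak fibration is not needed, since a point of the tower carries its
own duality map.

No result of \cite{K3} is used. Apart from standard homotopy theory we quote a
lemma of Quillen and the basic description of the Goodwillie tower of the
identity, which is what defines $\cW_j$.

Several ingredients have earlier sources. Embeddings were built from normal
invariants by Browder \cite{B1}, and Williams \cite{Wi} proved a version of the
first half of Theorem~\ref{thm:B} on path components. Lemma~\ref{lem:fib} is a
form of \cite[prop.~2.14]{GK1}, and its proof uses a simplicial thickening in
the manner of Waldhausen \cite[\S2.2]{Wa}. Spaces of ways to complete a
homotopy pushout, of which $M(P)$ is an example, also occur in
\cite[\S2]{GK1}. Lemma~\ref{lem:pd} is the classical argument for sums of
Poincar\'e pairs; compare \cite[\S I.3]{B2} and \cite[lem.~2.3]{K1}. The null
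homotopy in Theorem~\ref{thm:A} is a natural form of the fact that a
decompressed embedding has trivial link; see \cite{K2}, and \cite{K4} for the
relative case. I know of no other proof of Theorem~\ref{thm:C} than Klein's and
the present one.

\begin{out}
In \S\ref{sec:prelim} we fix conventions and prove a lemma about forgetful
functors. In \S\ref{sec:emb} we show that an embedding is a complement with a
normal invariant. Theorems~\ref{thm:A} and~\ref{thm:B} follow in
\S\ref{sec:AB}, and Theorem~\ref{thm:C} in \S\ref{sec:C}.
\end{out}

\section{Preliminaries}\label{sec:prelim}

\subsection{Spaces and spectra}
Spaces are compactly generated weak Hausdorff, with the Quillen model
structure, and based spaces are well-pointed. A map is $c$-connected if all its
homotopy fibers are $(c-1)$-connected; for $c<0$ this is no condition. An
\emph{equivalence} is a chain of weak equivalences. To obtain actual homotopy
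equivalences, replace each space by the realization of its singular complex,
an operation that preserves fibrations. Smash products and function objects of
spectra are derived, and $X^{[j]}$ is the $j$-fold smash power of $X$. We write
$|\cD|$ for the realization of the nerve of a category $\cD$, formed in a larger
universe when necessary.

\subsection{Poincar\'e pairs}
A pair $(Z,\partial Z)$ of spaces, each weakly equivalent to a finite complex,
is \emph{Poincar\'e} of dimension $n$ if it has a \emph{fundamental class}. This
is a class $[Z]\in H_n(Z,\partial Z)$ such that
\[
\cap[Z]\colon H^*(Z)\to H_{n-*}(Z,\partial Z)\,,\qquad
\cap\,\partial[Z]\colon H^*(\partial Z)\to H_{n-1-*}(\partial Z)
\]
are isomorphisms for all local coefficients. By the five lemma,
$\cap[Z]\colon H^*(Z,\partial Z)\to H_{n-*}(Z)$ is then an isomorphism too. Each
component of $Z$ contributes a summand $\mathbb Z$ to $H_n(Z,\partial Z)$, and
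the fundamental classes are those that generate in every summand.

\subsection{Forgetful functors}
For a based space $B$, let $w(B)$ be the category of based spaces under $B$ and
weak equivalences under $B$. Fix a cofibration $B\to B'$ and a union of
components $\cD\subset w(B)$. For $C\in\cD$, let $F_B(B',C)$ be the space of maps
$B'\to C$ under $B$. This functor of $C$ preserves weak equivalences.

Suppose we are given unions of path components $N(C)\subset F_B(B',C)$ such that
$N(C)$ is the preimage of $N(C')$ for each morphism $C\to C'$ of $\cD$. Let
$\cD_N\subset w(B')$ be the full subcategory of pairs $(C,\alpha)$ with $C\in\cD$
and $\alpha\in N(C)$.

\begin{lem}\label{lem:fib}
There is a natural weak equivalence $|\cD_N|\to\hocolim_{\cD}N$ over $|\cD|$.
For each $C\in\cD$,
\[
N(C)\to\hocolim_{\cD}N\to|\cD|
\]
is a homotopy fiber sequence.
\end{lem}

\begin{proof}
The functor $N$ sends every morphism to a weak equivalence. For any such
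functor, the second assertion is the lemma that precedes Quillen's Theorem~B
\cite[\S1]{Q}, \cite[lem.~IV.5.7]{GJ}.

Identify $N(C)$ with its singular complex. Then $\hocolim_\cD N$ is the
realization of $[p]\mapsto|\cD_p|$, where $\cD_p$ is the category of pairs
$(C,\sigma\colon\Delta^p\to N(C))$. As $\cD_0=\cD_N$, it is enough to see that
each degeneracy $\cD_0\to\cD_p$ is an equivalence on realizations. It is a
section of the functor $d\colon\cD_p\to\cD_0$ that evaluates at the initial
vertex, so we consider $d$ instead.

A $p$-simplex of $F_B(B',C)$ is a map under $B$ from
$B'_p:=(B'\times\Delta^p)\cup_{B\times\Delta^p}B$ to $C$. The initial vertex
gives an acyclic cofibration $B'\to B'_p$. Hence
$(C,\alpha)\mapsto C\cup_{B'}B'_p$ defines a functor $\cD_0\to\cD_p$, and it is
left adjoint to $d$. A functor with an adjoint induces a homotopy equivalence.
\end{proof}

\section{Poincar\'e embeddings}\label{sec:emb}

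Complements, embeddings and unlinked embeddings span full subcategories
\begin{gather*}
\cM(P)\subset w(\partial P_+)\,,\qquad
\cE(P)\subset w(\partial P_+\vee S^{n-1})\,,\\
\mathfrak L\cE(P)\subset w(P^\xi\vee S^{n-1})\,,
\end{gather*}
each a union of components. Their realizations are $M(P)$, $E(P,D^n)$ and
$\LE(P,D^n)$. In \cite[\S3]{K3} the space $C$ need not be well-pointed. This
makes no difference to the homotopy types, since $C$ can be replaced naturally
by the mapping cylinder of its structure map.

\begin{lem}\label{lem:rigid}
If $P$ has homotopy codimension $\ge r+2$, with $r\ge1$, then every complement
is $r$-connected. Every map of complements under $\partial P_+$ is a weak
equivalence.
\end{lem}

\begin{proof}
The map $C\to W\simeq *$ is a cobase change of $\partial P\to P$, so it is
$(r+1)$-connected. A map of complements is a homology isomorphism by
\eqref{eq:hom}, and its source and target are simply connected.
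\end{proof}

\begin{lem}\label{lem:pd}
Let $C$ be a complement and $\alpha\colon S^{n-1}\to C$ a based map. Then
$(C,\alpha)$ is a Poincar\'e embedding if and only if $\alpha$ is a normal
invariant.
\end{lem}

\begin{proof}
Put $S=S^{n-1}$ and $A=\partial P\amalg S$. Passing to a mapping cylinder, we may
assume that $A\subset C$ is collared. Since $W$ is weakly contractible, there is
a class $w\in H_n(W,S)$ with $\partial w=[S]$, and cap product with $w$ is an
isomorphism $H^*(W)\to H_{n-*}(W,S)$. Represent $w$ by the sum of a chain in $P$
and a chain in $C$. These are relative cycles, and their classes
$w_P\in H_n(P,\partial P)$ and $w_C\in H_n(C,A)$ satisfy
\begin{equation}\label{eq:bdry}
\partial w_C=[S]-\partial w_P\ \in H_{n-1}(A)\,.
\end{equation}
The left side vanishes in $C$, so $w_P$ corresponds to $\alpha_*[S]$ under
\eqref{eq:hom}. Thus $\alpha$ is a normal invariant if and only if $w_P$ is a
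fundamental class.

Suppose it is. Cap product with the chosen chain takes cochains that vanish on
$C$ to chains in $P$. After excision it therefore gives, up to sign, a map of
long exact sequences
\[
\xymatrix@C=1.2em{
\cdots\ar[r]&H^q(P,\partial P)\ar[r]\ar[d]^{\cap w_P}&H^q(W)\ar[r]\ar[d]^{\cap w}
&H^q(C)\ar[r]\ar[d]^{\cap w_C}&\cdots\\
\cdots\ar[r]&H_{n-q}(P)\ar[r]&H_{n-q}(W,S)\ar[r]&H_{n-q}(C,A)\ar[r]&\cdots
}
\]
with any constant coefficients. By the five lemma, $\cap w_C$ is an isomorphism.
As $C$ is simply connected, this covers all local coefficients. Moreover $C$ is
weakly equivalent to a finite complex, because its total homology is finitely
generated by \eqref{eq:hom}. Finally, $\partial w_C$ is a fundamental class of
$A$ by \eqref{eq:bdry}. So $(C,A)$ is Poincar\'e.

Conversely, if $(C,A)$ is Poincar\'e then $H_n(C,A)\cong\mathbb Z$, and
\eqref{eq:bdry} shows that $w_C$ is a generator. Hence $\partial w_P$ is a
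fundamental class of $\partial P$. Every component of $P$ meets $\partial P$, so
$w_P$ is a generator on every component.
\end{proof}

\subsection{Decompression}
The space $P\times D^1$ again satisfies Hypothesis~\ref{hypo}. Given a
complement $C$ for $P$, equip $\Sigma C$ with the map
\begin{equation}\label{eq:dec}
\partial(P\times D^1)\to\partial(P\times D^1)/(P\times\partial D^1)
=\Sigma(\partial P_+)\to\Sigma C\,.
\end{equation}
Gluing in $P\times D^1$ produces $\Sigma W$, so $\Sigma C$ is a complement for
$P\times D^1$. The isomorphism \eqref{eq:hom} for $\Sigma C$ is the suspension of
that for $C$, up to sign. It follows that $\alpha$ is a normal invariant if and
only if $\Sigma\alpha$ is one. The decompression maps are induced by the functors
$C\mapsto\Sigma C$ and $(C,\alpha)\mapsto(\Sigma C,\Sigma\alpha)$. The unreduced
suspension, used in \cite{K3}, gives homotopic maps, since it collapses
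naturally onto the reduced one by a weak equivalence.

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:AB}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Lemma~\ref{lem:fib} with
\[
B=\partial P_+\,,\quad B'=B\vee S^{n-1}\,,\quad \cD=\cM(P)\,,\quad
N(C)=\Omega^{n-1}_\perp C\,.
\]
By Lemma~\ref{lem:pd}, $\cD_N=\cE(P)$. This gives a weak equivalence
\[
E(P,D^n)\xrightarrow{\ \sim\ }\hocolim_{C\in\cM(P)}\Omega^{n-1}_\perp C
\]
and the asserted fiber sequence. With this model for the total space, all the
maps commute strictly with suspension.

Now let $T=\partial(P\times D^1)/(P\times\{-1\})$. It is a complement for
$P\times D^1$, because gluing in $P\times D^1$ produces the cone on $P$. The map
\eqref{eq:dec} factors through a based map $T\to\Sigma C$, which is natural in
$C$ and is a weak equivalence by Lemma~\ref{lem:rigid}. So the decompression
functor $\cM(P)\to\cM(P\times D^1)$ receives a natural transformation from a
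constant functor, and its realization is null homotopic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $X=P^\xi$. Apply Lemma~\ref{lem:fib} with $B=X$, $B'=X\vee S^{n-1}$ and the
same $N$, taking for $\cD$ the complements under $X$. Then
$\cD_N=\mathfrak L\cE(P)$, and we have a homotopy fiber sequence
\[
\Omega^{n-1}_\perp X\to\LE(P,D^n)\to|\cD|\,.
\]
By Lemma~\ref{lem:rigid}, $X$ is an initial object of $\cD$. So the base is
contractible.

Next take the sequences of Theorem~\ref{thm:A} for $P\times D^i$ and
$\Sigma^iX$, and form their homotopy colimit over $i$. Sequential homotopy
colimits preserve homotopy fiber sequences, so we obtain one of the form
\[
\Omega^{n-1}_\perp Q(X)\to I(P,D^n)\to\hocolim_i M(P\times D^i)\,.
\]
The last colimit is taken along null homotopic maps. So again the base is
weakly contractible.

Forgetting the extension over $X$ maps the first sequence to the term $i=0$ of
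the second, by the identity on the fiber. This proves the final assertion.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

\subsection{The Goodwillie tower of the identity}
We quote the following from \cite{G2}, \cite{G3} and \cite{J}.

\begin{thm}[Goodwillie, Johnson]\label{thm:good}
Under each based space $X$ there is a tower of based fibrations
\[
\cdots\to P_2\Id(X)\to P_1\Id(X)\simeq Q(X)\,,
\]
in which $X\to Q(X)$ is stabilization. For $j\ge2$, the fiber of
$P_j\Id(X)\to P_{j-1}\Id(X)$ over the basepoint is
\[
L_j(X)\simeq\Omega^\infty\bigl((\cW_j\wedge X^{[j]})_{h\Sigma_j}\bigr)\,.
\]
Without its action, $\cW_j$ is a wedge of copies of $S^{1-j}$. If $X$ is simply
connected, the connectivity of $X\to P_j\Id(X)$ tends to infinity with $j$.
\end{thm}

\subsection{Duality}

\begin{lem}\label{lem:dual}
Let $C$ be a complement. A stable normal invariant of $C$ determines
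equivalences $(\cW_j\wedge C^{[j]})_{h\Sigma_j}\simeq\Sigma^{n-1}Y_j$ for all $j$.
\end{lem}

\begin{proof}
Since $W$ is weakly contractible, $\Sigma C\simeq P/\partial P$. The normal
invariant is thus a stable map $S^n\to P/\partial P$ carrying a fundamental
class $[P]$. Let $DP$ be the Spanier--Whitehead dual of $P_+$. Using this map,
then the diagonal, then evaluation, form
\[
DP\wedge S^n\to DP\wedge P/\partial P\to DP\wedge P_+\wedge P/\partial P
\to\Sigma^\infty P/\partial P\,.
\]
On homology the composite is
$\pm\cap[P]\colon H^{n-*}(P)\to H_*(P,\partial P)$. Both spectra are finite, so
it is an equivalence. Therefore $\Sigma^\infty C\simeq DP\wedge S^{n-1}$.

Take $j$-th smash powers. As $P$ is homotopy finite, we obtain
$\Sigma_j$-equivariant equivalences
\[
\cW_j\wedge C^{[j]}\simeq (DP)^{[j]}\wedge\cW_j\wedge S^{(n-1)\mathbb R^j}
\simeq F_*\bigl(P^{\times j}_+,\ \cW_j\wedge S^{(n-1)\mathbb R^j}\bigr)\,.
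\]
Now write $\mathbb R^j=V_j+1$ and pass to homotopy orbits.
\end{proof}

\subsection{The spaces $\LE_j(P,D^n)$}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $X=P^\xi$ and $r=n-k-2\ge1$. Define
\[
\LE_j(P,D^n)\subset\Omega^{n-1}P_j\Id(X)
\]
to be the union of the path components lying over $\Omega^{n-1}_\perp Q(X)$.
These spaces form a tower of fibrations. The components of $\Omega^{n-1}X$ lying
over $\Omega^{n-1}_\perp Q(X)$ make up $\Omega^{n-1}_\perp X$. By
Theorem~\ref{thm:B} we may choose a weak equivalence from the CW complex
$\LE(P,D^n)$ to $\Omega^{n-1}_\perp X$, and composing with it defines the
$\phi_j$. Theorem~\ref{thm:B} also gives (2). Restricting a map to the preimage
of a union of path components does not change its homotopy fibers there. Hence
the remaining claims can be checked in the tower $\Omega^{n-1}P_j\Id(X)$.

By Lemma~\ref{lem:rigid}, $X$ is $r$-connected. Then $\cW_i\wedge X^{[i]}$ is
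$ir$-connected, and so is $L_i(X)$. By induction every $P_i\Id(X)$ is connected,
and $P_i\Id(X)\to P_{i-1}\Id(X)$ is $(ir+1)$-connected. Factoring
$X\to P_j\Id(X)$ through $P_i\Id(X)$ for large $i$, we see that it is
$((j+1)r+1)$-connected. Looping $n-1$ times lowers this number to $(j+1)r+2-n$,
which tends to infinity with $j$. This proves (1).

For $j\ge2$, the Barratt--Puppe sequence of $P_j\Id(X)\to P_{j-1}\Id(X)$ contains
the homotopy fiber sequence
\[
\Omega^{n-1}P_j\Id(X)\to\Omega^{n-1}P_{j-1}\Id(X)
\xrightarrow{\ \delta\ }\Omega^{n-2}L_j(X)\,.
\]
So the homotopy fiber of the first map over a point $x$ is the space of paths
from $\delta(x)$ to the basepoint. If $x\in\LE_{j-1}(P,D^n)$, its image in the
first stage is a stable normal invariant, and Lemma~\ref{lem:dual} gives
\[
\Omega^{n-2}L_j(X)\simeq\Omega^\infty\Sigma Y_j\,.
\]
Let $\ell_{j-1}(x)\in\pi_0(\Sigma Y_j)$ be the component of $\delta(x)$. The
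space of paths is non-empty exactly when this class is zero. In that case a
choice of path identifies it with
$\Omega\Omega^\infty\Sigma Y_j\simeq\Omega^\infty Y_j$. This proves (3) and (4).
\end{proof}

\begin{rems}
(1). The sectioning served only to single out a complement. The same proof
gives a tower with properties (1)--(4) for the homotopy fiber of
$E(P,D^n)\to M(P)$ over any complement, whether or not $P$ can be sectioned.
\smallskip

\noindent(2). The first half of Theorem~\ref{thm:B} is \cite[thm.~B]{K3}. The
remaining main result, \cite[thm.~A]{K3}, follows as it does there. Apply
Lemma~\ref{lem:fib} to $\partial P_+\vee S^{n-1}\to P^\xi\vee S^{n-1}$, with
$\cD=\cE(P)$ and $N(C)$ the whole space of extensions. This shows that the
homotopy fiber of $\Omega^{n-1}_\perp P^\xi\simeq\LE(P,D^n)\to E(P,D^n)$ over $C$
is the space of null homotopies of the link $K_+\to C$. When non-empty, it is
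equivalent to the space of based maps $\Sigma(P_+)\to C$.
\end{rems}

\end{document}
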